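\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts}

\newcommand\htop{h_{\mathrm{top}}}
\newcommand\diam{\operatorname{diam}}
\newcommand\result[2]{\par\medskip\noindent(#1)~\emph{#2}\par\medskip}

\begin{document}

\title{Orientation preservation and the entropy of periodic orbits in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A periodic orbit of a three-dimensional flow induces a dynamics on polygonal paths, in which the two sides of every inverted triangle of periodic points are exchanged. Lefranc found numerically that it reproduces the entropies of horseshoe orbits. We prove that it gives the entropy of every braid, and that for pseudo-Anosov braids it reduces to a substitution on finitely many basis paths. In every higher dimension, the same exchange rule assigns arbitrarily large growth rates to orbits of zero-entropy flows. The planar rule nevertheless gives an entropy lower bound in any dimension, when applied to a projection of a connected invariant set in which no other trajectory meets the orbit.
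\end{abstract}

\maketitle

A single periodic orbit of a three-dimensional (3D) flow can be enough to establish chaos. If its strands are suitably braided, the surrounding trajectories must be stretched and folded, and every flow containing the orbit has positive topological entropy~\cite{FLP,Boyland}. This fact is a basic tool in the topological analysis of experimental signals~\cite{Gilmore}. It is tied to dimension three, because braids come undone in higher dimensions.

To remove this restriction, Lefranc~\cite{L06} proposed to follow the simplices spanned by periodic points and to exchange the two sides of a simplex whenever it is inverted. In 3D this defines a dynamics on paths, whose growth rate he found to match the train-track entropy~\cite{BH95} of all 746 horseshoe orbits up to period 12. He gave a heuristic explanation and observed in examples that the dynamics can be recoded as an ordinary substitution. He left two problems open: to prove the method in 3D, and to extend it to higher dimensions.

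The proposal was pursued in~\cite{L08} and developed into an elastic-band algorithm in~\cite{Etec}, where elastic sheets are suggested for higher dimensions. Taut curves among moving points are a familiar tool~\cite{Thiffeault,Panov}. However, a band remembers on which side and how many times it is wrapped around a point, whereas Lefranc's paths do not, and we know of no proof for his rule. In higher dimensions, existing methods use much more than periodic orbits, for instance pieces of invariant manifolds~\cite{HLD}, a cell complex fitted to the attractor~\cite{Templex}, or the homotopy type of the attractor~\cite{Averna}.

Here we address both problems. We identify Lefranc's paths with the geodesics of a branched covering of the section plane. It follows that the rule gives the entropy of every braid (result A), and that a finite recoding exists for every pseudo-Anosov braid (B). We then show that the direct extension of the rule fails in every higher dimension (C), and prove a bound that holds in all dimensions under a hypothesis on a planar projection (D).

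%%% end of introduction

Let us first fix the 3D setting. The flow lives in $\mathbb{R}^2\times S^1$, with sections labeled by $\varphi$. One or several periodic orbits meet the section $\varphi=0$ in $P=\{P_1,\dots,P_p\}$, $p\ge3$. The trajectory of $P_i$ is $P_i(\varphi)$, and $P_i(2\pi)=P_{\tau(i)}$. We assume that the motion is generic, as can be arranged by a small deformation. This means that collinear triples occur at finitely many phases $0<\varphi_1<\dots<\varphi_l<2\pi$, and that at each of them exactly one triangle degenerates and changes orientation.

A \emph{word} $w$ is a finite sequence of at least two labels, consecutive labels being distinct. It stands for a polygonal path with $|w|$ edges, and $ww'$ denotes concatenation of paths. Reversals such as $iji$ are not cancelled. When $P_k$ passes between $P_i$ and $P_j$, the operator $\sigma_{ij}^k$ performs simultaneously all the replacements
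\begin{equation}
  ij\leftrightarrow ikj,\qquad ji\leftrightarrow jki .
  \label{eq:rule}
\end{equation}
If $N$ replaces each label $i$ by $\tau(i)$, the path map of~\cite{L06} and its growth rate are
\begin{gather}
  F_1=N\sigma_{i_lj_l}^{k_l}\cdots\sigma_{i_1j_1}^{k_1},\\
  h(w)=\limsup_{m\to\infty}\frac1m\ln|F_1^mw| .
\end{gather}

Let $D$ be a closed round disk containing the motion in its interior. Choose an isotopy $f_\varphi$ supported in $D$, with $f_0$ the identity and $f_\varphi(P_i)=P_i(\varphi)$, and put $f=f_{2\pi}$. The entropy $h_T(P)$ of the braid is the least topological entropy of a homeomorphism of $D$ isotopic to $f$ relative to $P$~\cite{Boyland}.

\result{A}{For every generic motion, $h(w)\le h_T(P)$ for all words $w$, and there is an edge $e$ such that}
\vspace{-1.5\baselineskip}
\begin{equation}
  \lim_{m\to\infty}\frac1m\ln|F_1^me|=h_T(P).
\end{equation}

The proof starts from a geometric model of words. The fundamental group of $\mathbb{R}^2\setminus P$ is freely generated by loops $x_i$ around the $P_i$. Let
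\begin{equation}
  G=\langle x_1,\dots,x_p\mid x_1^2=\dots=x_p^2=1\rangle ,
\end{equation}
and let $X$ be the regular covering with group $G$, completed by points above $P$. (The action of braids on such branched coverings is classical~\cite{Birman}.) The added points form a set $V$ of \emph{vertices}. The surface $X$ is simply connected, and the Euclidean metric lifts to a complete metric $d$ with total angle $4\pi$ at each vertex. The stabilizer of $x\in V$ is generated by an involution $\iota_x$, which rotates directions at $x$ by $2\pi$. We measure the angle between two directions at $x$ along the shorter arc, so that it lies in $[0,2\pi]$.

A complete, simply connected, flat surface whose cone angles are at least $2\pi$ is a CAT(0) space. Thus two points $A,B$ are joined by a unique geodesic $[A,B]$, and every locally shortest path is a geodesic~\cite[Chaps.~II.1, II.4, II.5]{Bridson}. In particular, a path made of straight segments between vertices is a geodesic exactly when all its angles are at least $\pi$.

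For distinct $A,B\in V$, let $w(A,B)$ be the sequence of labels of the vertices on $[A,B]$. \emph{Every word equals $w(A,B)$ for a pair $(A,B)$ that is unique up to $G$.} Indeed, the first edge of the word has one lift up to $G$. At each subsequent vertex, the two lifts of the next edge make angles $\alpha$ and $2\pi-\alpha$ with the previous edge. Since no three points are collinear, $\alpha\ne\pi$, and exactly one lift continues the geodesic. Note also that $d(A,B)/|w(A,B)|$ lies between the least and the greatest distance in $P$.

The model turns rule~\eqref{eq:rule} into the motion of two endpoints. If $\tilde f$ is a lift of $f$ to $X$, then
\begin{equation}
  F_1\,w(A,B)=w(\tilde fA,\tilde fB).
  \label{eq:model}
\end{equation}
To prove this, construct the covering in each section, and carry $A$ and $B$ along by the lift of $f_\varphi$. At a phase without collinear triples, all angles of $[A,B]$ exceed $\pi$. They still do when the vertices move slightly, so the word is locally constant.

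Now let $P_k$ lie between $P_i$ and $P_j$ at phase $\varphi_0$. The word $w_0$ of the geodesic at $\varphi_0$ contains neither $ij$ nor $ji$. The angle is exactly $\pi$ at the middle vertex of each passage $ikj$ or $jki$. It exceeds $\pi$ at all other vertices, since the projected path is not straight there. Let the same polygonal path move with its vertices. The angle in a given passage becomes $\pi+\eta(\varphi)$, where $\eta$ changes sign at $\varphi_0$ because the triangle changes orientation. If $\eta>0$, keep the passage. If $\eta<0$, its two edges bound a lift of the thin triangle $P_iP_kP_j$, which contains no other point of the configuration; replace them by the third side. Near $\varphi_0$, all angles of the resulting path exceed $\pi$, so it is the geodesic.

Hence the word just before $\varphi_0$ is $w_0$ with $k$ deleted from some of the passages, and the word just after is $w_0$ with $k$ deleted from exactly the others. The two are related by $\sigma_{ij}^k$. Relabeling at $\varphi=2\pi$ gives~\eqref{eq:model}. In particular, $F_1$ depends only on the initial points and on the braid.

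For the upper bound in (A), and again for (D), we need a form of Manning's estimate~\cite{Manning}. Let a group $\Gamma$ act properly, by isometries and with compact quotient, on a metric space $\tilde K$ whose closed balls are compact. Suppose that its commutator subgroup $\Gamma'$ has finite index and acts freely. Let $H$ be a homeomorphism of $\tilde K$ with $H\Gamma H^{-1}=\Gamma$, inducing $\bar H$ on $\tilde K/\Gamma$. Then every compact connected $Z\subset\tilde K$ satisfies
\begin{equation}
  \limsup_{m\to\infty}\frac1m\ln\diam H^m(Z)\le\htop(\bar H).
  \label{eq:manning}
\end{equation}

Here is the argument. Finite-to-one factor maps preserve entropy~\cite[Thm.~17]{Bowen}, so we may replace $\Gamma$ by $\Gamma'$. Distinct points of an orbit of the group are then at least some $2\delta>0$ apart. Choose $\epsilon<\delta$ such that $H$ sends $\epsilon$-close points to $\delta$-close points. By induction, two $\epsilon$-close points stay $\epsilon$-close for as long as their projections do. Take a minimal set of $r_m$ points of the quotient whose orbits $\epsilon$-approximate all orbits up to time $m$. Each has at most $C$ lifts within $\epsilon$ of $Z$, with $C$ independent of $m$. So $H^m(Z)$ is covered by $Cr_m$ open balls of radius $\epsilon$. Being connected, it has diameter at most $2\epsilon Cr_m$, which proves~\eqref{eq:manning}.

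Apply this to the part $X_D$ of $X$ above $D$, with $\Gamma=G$ and $Z=[A,B]$. The hypothesis on $G'$ holds, because the nontrivial elements with fixed points are conjugate to the $x_i$, which survive in $G/G'=\mathbb{Z}_2^p$. Every homeomorphism of $D$ isotopic to $f$ relative to $P$ has a lift that agrees with $\tilde f$ on $V$. By~\eqref{eq:model} and~\eqref{eq:manning}, its entropy is at least $h(w)$. Thus $h(w)\le h_T(P)$, and (A) is proved if $h_T(P)=0$.

For the lower bound we use Thurston's classification~\cite{FLP,Boyland}. Suppose $h_T(P)>0$. Some power $f^k$ then fixes every $P_i$ and has an invariant pseudo-Anosov component with dilatation
\begin{equation}
  \Lambda=e^{kh_T(P)} .
  \label{eq:Lambda}
\end{equation}
Complete the plane to a sphere by a marked point $\infty$. Keep the marked points of this component and one marked point in each complementary disk, always retaining $\infty$, and forget the others. We obtain a subset $Q\subset P$, with at least three points, such that $f^k$ is isotopic relative to $Q\cup\{\infty\}$ to a pseudo-Anosov map $g$ with dilatation $\Lambda$.

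We recall what this means~\cite{FLP}. The sphere has a flat metric whose cone angles are multiples of $\pi$, the angle $\pi$ occurring only at marked points. The map $g$ multiplies horizontal lengths by $\Lambda$ and vertical lengths by $1/\Lambda$. No horizontal or vertical segment has both ends at singular or marked points. Any given vertical segment is crossed by all sufficiently long horizontal segments, and conversely.

For $\nu=2$ or $\infty$, let $Y_\nu$ be the complete simply connected covering of this flat sphere that is branched with order $2$ above $Q$ and order $\nu$ above $\infty$. All its cone angles are at least $2\pi$, so its metric $\rho$ is CAT(0). Let $u(a,b)$ and $s(a,b)$ be the infima of the total horizontal and vertical variations of paths from $a$ to $b$. Both satisfy the triangle inequality, and both are attained by the geodesic. Indeed, a nonsingular vertical or horizontal leaf is a geodesic line that separates $Y_\nu$. The geodesic from $a$ to $b$ crosses it at most once, and then every path from $a$ to $b$ crosses it. Consequently, for any lift $\tilde g$,
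\begin{equation}
\begin{gathered}
  \max(u,s)\le\rho\le u+s,\\
  u(\tilde ga,\tilde gb)=\Lambda\,u(a,b),\quad
  s(\tilde ga,\tilde gb)=\Lambda^{-1}s(a,b).
\end{gathered}
  \label{eq:us}
\end{equation}
If $a\ne b$ lie above $Q$, then $u(a,b)>0$. Otherwise~\eqref{eq:us} would give $\rho(\tilde g^ma,\tilde g^mb)\to0$, whereas distinct points above $Q$ are a definite distance apart.

Undoing the branching above $P\setminus Q$ gives an equivariant map $\xi:X\to Y_\infty$. There are finitely many edges up to $G$, so $\rho(\xi A,\xi B)\le C|w(A,B)|$. Lifting the isotopy from $f^k$ to $g$ gives a lift $\tilde g$ with $\xi\tilde f^k=\tilde g\xi$ on the vertices above $Q$. For two such vertices,
\begin{equation}
  |F_1^{km}w(A,B)|\ge C^{-1}\Lambda^m\,u(\xi A,\xi B).
  \label{eq:lower}
\end{equation}
If $w(A,B)$ is an edge between two points of $Q$, then $\xi A\ne\xi B$ and the last factor is positive. Each $\sigma_{ij}^k$ changes lengths by a factor of at most two, so the intermediate iterates grow at the same rate. With~\eqref{eq:Lambda}, this proves (A).

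We turn to the recoding problem. Because rule~\eqref{eq:rule} can delete vertices, $F_1(ww')$ may differ from $F_1(w)F_1(w')$, and a transition matrix on edges need not give the entropy. Following train-track terminology~\cite{BH92}, call a decomposition $w=b_1\cdots b_r$ a \emph{splitting} if
\begin{equation}
  F_1^mw=(F_1^mb_1)\cdots(F_1^mb_r)\quad\text{for all }m\ge0 .
\end{equation}
Splitting the pieces of a splitting gives a splitting again.

\result{B}{Let the braid be pseudo-Anosov with dilatation $\lambda$, and let $w$ be any word. Then $\lambda^{-m}|F_1^mw|$ stays between two positive constants. There is a finite set $\mathcal B$ of words such that $w$ and all $F_1b$, $b\in\mathcal B$, split into elements of $\mathcal B$. The iterates of $w$ are therefore generated by an ordinary substitution on $\mathcal B$, whose transition matrix has leading eigenvalue $\lambda$.}

Here $Q=P$ and $\xi$ is injective, so~\eqref{eq:lower} gives the lower bound for every word. For the rest, let $g$ now be the pseudo-Anosov map isotopic to $f$ itself. We use the classical collapse of its vertical leaves~\cite{FLP,BH95}, carried out in the covering.

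Let $U$ be the union of the horizontal segments of unit length issuing from $\infty$. Cutting the sphere along $U$ gives a closed disk $\Omega$ containing $P$. Since long vertical segments meet $U$, this disk consists of finitely many rectangles glued along vertical sides. Let $\tilde\Omega$ be its branched covering with group $G$, and collapse to a point each vertical leaf of $\tilde\Omega$, with all its branches if it is singular. The rectangles become the edges of a locally finite metric graph $T$, which is a tree because $\tilde\Omega$ is simply connected. Each leaf is compact and contains at most one point of $V$. Hence $V\subset T$, and $G$ acts properly on $T$ with compact quotient. We write $d_T$ and $[a,b]_T$ for distances and segments in $T$.

A horizontal segment of $\tilde\Omega$ projects isometrically into $T$. Call a segment of $T$ \emph{horizontal} if it comes in this way from a leaf that contains no singular or marked point. Every edge of $T$ is horizontal. Since $g(U)\supset U$, the map $g$ induces a continuous map of $\Omega$ that sends vertical leaves into vertical leaves. A lift of it induces a map $\theta:T\to T$ equal to $\tilde f$ on $V$, which stretches each horizontal segment by $\lambda$ onto a horizontal segment. In particular $\theta$ is $\lambda$-Lipschitz.

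The group $G$ acts properly with compact quotient on both $X_D$ and $T$, so $d$ and $d_T$ are quasi-isometric on $V$~\cite[I.8.19]{Bridson}. This gives $|F_1^mw|\le C\lambda^m$. Moreover, $\theta$ is equivariant with respect to an automorphism of $G$, and is thus a quasi-isometry. Quasi-geodesics in a tree stay uniformly close to geodesics~\cite[III.H.1.7]{Bridson}. There is therefore a constant $\kappa$ with two properties:
\begin{enumerate}
\item[(i)] every vertex on $[A,B]$ is within $d_T$-distance $\kappa$ of $[A,B]_T$;
\item[(ii)] $\theta([a,b]_T)$ is within $\kappa$ of $[\theta a,\theta b]_T$.
\end{enumerate}
The second is the usual bounded cancellation property~\cite{Cooper}. Fix $L$ with $L>\kappa$ and $(\lambda-1)L>\kappa$. A \emph{fold} at $x\in V$ is a horizontal segment of $T$, of length $2L$ and with midpoint $x$, that is reversed by $\iota_x$.

\emph{Every horizontal segment longer than some constant $L'$ contains a fold.} By the Gauss--Bonnet formula, the flat sphere has at least four points of angle $\pi$, so one of the $P_i$ is such a point. A lift $x$ of it is a regular point of $\tilde\Omega$, about which $\iota_x$ is a half-turn. The horizontal ray from $P_i$ meets neither $U$ nor another singular or marked point. So $\tilde\Omega$ contains a thin rectangle of width $2L$ centered at $x$, and this rectangle collapses to a fold. Any sufficiently long horizontal segment of the sphere crosses the projection of its vertical midline at a distance at least $L$ from both ends. Each lift of that segment then traverses a translate of the rectangle, as required.

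\emph{If $[A,B]_T$ contains a fold $J$ at $x$, then $w(A,B)=w(A,x)\,w(x,B)$, and this is a splitting.} The segments $[x,B]_T$ and $[x,\iota_xA]_T$ begin with the same half of $J$. Hence $x$ is at distance at least $L$ from $[\iota_xA,B]_T$, and by (i) it does not lie on $[\iota_xA,B]$. In $X$, the directions from $x$ to $\iota_xA$ and to $B$ therefore make an angle smaller than $\pi$. The directions to $\iota_xA$ and to $A$ make an angle $2\pi$. So those to $A$ and to $B$ make an angle larger than $\pi$, which means that $x\in[A,B]$.

Next, $\theta(J)$ is horizontal, has length $2\lambda L$, and is reversed by $\iota_{\tilde fx}$. By (ii), it lies in $[\tilde fA,\tilde fB]_T$ once a length $\kappa$ is removed from each end. As $\lambda L-\kappa>L$, what remains contains a fold at $\tilde fx$. By induction $\tilde f^mx\in[\tilde f^mA,\tilde f^mB]$ for all $m\ge0$, and~\eqref{eq:model} gives the splitting.

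We can now construct $\mathcal B$. For a word $v=w(A,B)$, let $\mu(v)$ be the least number of horizontal segments that cover $[A,B]_T$. This number does not increase under $F_1$, because $\theta([A,B]_T)$ contains $[\tilde fA,\tilde fB]_T$. Nor does it increase when $v$ is replaced by either piece of a splitting at a fold. Put $M=\mu(w)$, and let $\mathcal B$ consist of the words with $\mu\le M$ and $d_T(A,B)\le ML'$. This set is finite. If a word with $\mu\le M$ is not in $\mathcal B$, its segment in $T$ contains a horizontal segment longer than $L'$. The word then splits into two shorter words with $\mu\le M$. By induction on length, every word with $\mu\le M$ splits into elements of $\mathcal B$. This applies to $w$ and to all $F_1b$.

Let $\zeta(b)$ be such a splitting of $F_1b$. Then $\zeta^m(b)$ spells $F_1^mb$ for all $m$. Its number of letters is comparable to $|F_1^mb|$, hence to $\lambda^m$. The transition matrix of $\zeta$ thus has spectral radius $\lambda$, and (B) is proved.

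Two consequences are worth noting. The map that sends $b$ to the first letter of $\zeta(b)$ is eventually periodic. Hence $F_1^{jm}w$ converges to an infinite word for a suitable $j$, as was observed for orbit 00111 in~\cite{L06}.

In addition, a proposed substitution can be certified in finitely many steps. It suffices to check that $\zeta(b)$ spells $F_1b$, and that $F_1(bb')=F_1(b)F_1(b')$ for the pairs $bb'$ adjacent in some $\zeta^m(w)$. These pairs form a finite set, obtained by applying $\zeta$ to pairs until no new one appears. Comparing Euclidean lengths, the identity for $bb'$ shows that the two image geodesics join without a shortcut. The concatenation of all the images is then locally shortest, hence a geodesic, and $\zeta^m(w)$ spells $F_1^mw$ by induction. The substitution of (B) passes this test, so a search through finite recodings always terminates.

We come to sections of dimension $n\ge3$. The simplest inversion of a simplex occurs when its vertex $k$ passes through the opposite facet. The two sides of the flattened simplex are this facet and the union of the $n$ facets containing $k$. Words are replaced by triangulated hypersurfaces with labeled vertices, and exchanging the two sides has two effects. Every copy of the opposite facet is subdivided by a new vertex labeled $k$. Every interior vertex labeled $k$ that is surrounded by just these $n$ facets is removed. For $n=2$ this is~\eqref{eq:rule}. We shall not need a rule for the other types of inversion.

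\result{C}{For every $n\ge3$, there are orbits of period $n+1$ in $\mathbb{R}^n\times S^1$ for which the exchange rule makes a single facet grow at an arbitrarily large exponential rate. Yet every smooth periodic motion of finitely many distinct points of $\mathbb{R}^n$ is realized by a smooth volume-preserving flow of zero entropy, at rest outside a ball.}

Take $n+1$ points, labeled modulo $n+1$, and an integer $r>0$ with $r\equiv1\pmod{n+1}$ and $r\equiv n\pmod2$. There are arbitrarily large such $r$. Let the points $-1,-2,\dots,-r$ pass in turn through their opposite facets. No other inversion is needed, because the labeled simplices of a given orientation form a connected set. For the same reason the motion can be closed smoothly with $P_i(2\pi)=P_{i+1}$, since this permutation has sign $(-1)^n=(-1)^r$. Keep the labels attached to the trajectories over successive periods. Because $r\equiv1\pmod{n+1}$, the $t$th inversion then involves vertex $-t$ for every $t\ge1$.

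Start from the facet that omits label $-1$. No vertex is ever removed. Indeed, a vertex created at step $t$ lies in $n$ facets, one of which is subdivided at step $t+1$. From then on it lies in at least $2n-2>n$ facets, since subdivisions cannot lower this number. A facet subdivided at step $t$ produces $n$ facets, which are subdivided at steps $t+1,\dots,t+n$. So the number $a_t$ of facets subdivided at step $t$ obeys
\begin{equation}
  a_t=a_{t-1}+\dots+a_{t-n}\qquad(t\ge2),
\end{equation}
with $a_1=1$ and $a_t=0$ for $t\le0$. After $t$ steps there are $1+(n-1)(a_1+\dots+a_t)$ facets. The growth rate per return is $r\ln\alpha_n$, where $\alpha_n>1$ solves $x^n=x^{n-1}+\dots+1$.

The second assertion of (C) makes precise the familiar fact that points cannot be braided in $\mathbb{R}^n$. For each cycle of the permutation, of length $q$ say, choose a ball, the balls being disjoint. Rotate each concentric sphere of this ball parallel to a fixed plane, with a smooth angular velocity equal to $1/q$ near the center and to zero near the boundary. This flow preserves volume and has an orbit of period $q$ in the ball. Its return map is an isometry on each sphere and the identity elsewhere, so its entropy vanishes~\cite[Thm.~17]{Bowen}.

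Collisions have codimension $n\ge3$, so the space of ordered configurations is simply connected. The model orbits can therefore be deformed into the given ones through smooth periodic motions without collisions. In each section, extend the deformation velocities of the points to a compactly supported divergence-free field, smoothly in $\varphi$ and in the deformation parameter. Integration gives a diffeomorphism of $\mathbb{R}^n\times S^1$ that preserves each section and its volume. It conjugates the model to a flow with exactly the given trajectories, which proves (C).

Thus the exchange rule is not a valid entropy estimate for $n\ge3$. Nor can any other rule produce a positive lower bound from finitely many periodic trajectories alone. Something must be known about the remaining trajectories, and the following information is sufficient.

Consider a continuous flow $\Phi_t$ on a compact metric space $\mathcal K$, with a continuous phase $\varphi\in S^1$ that advances at unit speed. Let $K$ be the section $\varphi=0$, $F$ its return map, and $P\subset K$ a finite union of periodic orbits. Let $\Pi:\mathcal K\to\mathbb{R}^2$ be continuous; one may think of two measured variables. Call $\Pi$ \emph{noncrossing} if, in each section, $P_i(\varphi)$ is the only point sent to $\Pi(P_i(\varphi))$. The projected orbits then form a braid $\Pi P$. The projections of all other trajectories may meet one another freely.

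\result{D}{If $K$ is connected and $\Pi$ is noncrossing, then $\htop(F)\ge h_T(\Pi P)$. In particular, when the projected motion is generic, every growth rate $h(w)$ computed from rule~\eqref{eq:rule} is a lower bound for the entropy of $F$ on $K$.}

The proof compares $F$ with a pseudo-Anosov map through the distances $u$ and $s$, an idea taken from the global shadowing theorems of Handel and Fathi~\cite{Handel}. Obtaining entropy from a continuum that grows in one direction of time is also the method of Kato~\cite{Kato}. Here $K$ need not be a surface, contain any arc, or carry expansive dynamics.

We may assume $h_T(\Pi P)>0$. Identify $P$ with its projection, and take $f_\varphi$, $k$, $Q$, $g$ and $\Lambda$ for the projected braid as in~\eqref{eq:Lambda}. Extend the isotopy by $f_{t+2\pi}=f_tf$. The maps
\begin{equation}
  f^kf_t^{-1}\Pi\Phi_t:K\to\mathbb{R}^2,\qquad0\le t\le2\pi k,
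\end{equation}
deform $f^k\Pi$ into $\Pi F^k$. Preceded by the isotopy from $g$ to $f^k$, they give a homotopy from $g\Pi$ to $\Pi F^k$. During this homotopy the points of $Q$ do not move. All other points of $K$ avoid $Q\cup\{\infty\}$, because $\Phi_t$ is injective and $\Pi$ is noncrossing.

Let $\Gamma$ be the covering group of $Y_2$, and put
\begin{equation}
  \tilde K=\{(z,y)\in K\times Y_2:\ y\text{ lies above }\Pi(z)\},
\end{equation}
with the sum of the two metrics. Closed balls of $\tilde K$ are compact, and $\Gamma$ acts properly by isometries with quotient $K$. The involutions around the points of $Q\cup\{\infty\}$ survive in $\Gamma/\Gamma'=\mathbb{Z}_2^{|Q|}$, so $\Gamma'$ acts freely and~\eqref{eq:manning} applies.

Define $H(z,y)=(F^kz,y')$, where $y'$ is the end of the lift, starting at $\tilde gy$, of the path followed by $z$ in the homotopy. The lift is unique, since the path is either constant or avoids the branch points. It depends continuously on $(z,y)$. This holds also for $z\in Q$, because the paths of nearby points remain in a small disk around the branch point. Reversing the paths gives a continuous inverse. Finally, $H\gamma H^{-1}=\tilde g\gamma\tilde g^{-1}$ for $\gamma\in\Gamma$.

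The function $\rho(y',\tilde gy)$ is continuous and $\Gamma$-invariant, hence bounded by a constant $C$. Enlarging $C$, the same bound compares $H^{-1}$ with $\tilde g^{-1}$. Evaluate $u$, $s$ and $\rho$ on points of $\tilde K$ through their second coordinates. Then~\eqref{eq:us} gives
\begin{equation}
\begin{aligned}
  u(Ha,Hb)&\ge\Lambda\,u(a,b)-2C,\\
  s(H^{-1}a,H^{-1}b)&\ge\Lambda\,s(a,b)-2C.
\end{aligned}
  \label{eq:expand}
\end{equation}
On points above $Q$, the map $H$ agrees exactly with $\tilde g$.

Choose $a\in\tilde K$ above a point of $Q$, and let $Z_0$ be its connected component. We use two standard facts, valid in metric spaces with compact closed balls. A noncompact component contains compact connected sets of arbitrarily large diameter, and a compact component is the intersection of its compact open neighborhoods (see~\cite[Chap.~V]{Nadler}).

Suppose first that $Z_0$ is not compact. Since $K$ is bounded, $Z_0$ contains a compact connected set $Z$ with two points at $\rho$-distance greater than $4C/(\Lambda-1)$. For these points, $u$ or $s$ exceeds $2C/(\Lambda-1)$. By~\eqref{eq:expand}, the excess is multiplied by at least $\Lambda$ at each iteration of $H$ or of $H^{-1}$. So $\diam H^m(Z)$ or $\diam H^{-m}(Z)$ is at least $c\Lambda^m$, with $c>0$.

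Suppose instead that $Z_0$ is compact. The quotient map $\tilde K\to K$ is open. Each compact open neighborhood of $Z_0$ thus projects to an open and closed set, which is all of $K$ by connectedness. It therefore contains a nonempty finite set of points above a second, fixed point of $Q$. Intersecting over these neighborhoods, we find such a point $b$ in $Z_0$. Then
\begin{equation}
  \diam H^m(Z_0)\ge\Lambda^mu(a,b),\qquad u(a,b)>0 .
\end{equation}

A homeomorphism and its inverse have the same entropy. In both cases~\eqref{eq:manning} therefore gives $k\,\htop(F)\ge\ln\Lambda$. By~\eqref{eq:Lambda} and (A), this proves (D).

The bound is attained by the minimal representative of the braid on the disk. Neither hypothesis can be dropped. Without connectedness one could take $K=P$. Without the noncrossing condition, one could use (C) to realize any planar motion by a zero-entropy flow in a ball of $\mathbb{R}^3$. Connectedness is automatic for the global attractor of a dissipative forced system in $\mathbb{R}^n$, so that only the noncrossing condition has to be examined there. For $n=2$ that condition is automatic, and (D) shows that the entropy of an orbit is already carried by every compact connected invariant set containing it.

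In summary, the exchange of sides at triangle inversions describes exactly how geodesics move in a covering with double branch points at the periodic points. This explains the agreement found for horseshoe orbits, extends it to all braids, and guarantees a finite transition matrix in the pseudo-Anosov case. In higher dimensions the exchange rule for simplices overestimates the entropy, but the planar rule remains valid for noncrossing projections of connected invariant sets. We have not treated finite recoding for reducible braids, nor the recovery of a template from the folds of the limiting word. For applications, it would also be useful to know which additional bounds on a flow allow the noncrossing condition to be certified from a finite time series.

\end{document}
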